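\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\kb}{\overline k}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\title[Arithmetic degrees on surfaces without classification]
{Arithmetic degrees of endomorphisms on surfaces without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsuzawa, Sano and Shibata showed that every Zariski dense orbit of a
surjective endomorphism on a smooth projective surface over $\overline{\Q}$
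has arithmetic degree equal to the first dynamical degree.
We give a short proof of their theorem.
It uses neither the classification of surfaces nor the minimal model program,
and it does not assume the cases of automorphisms, abelian surfaces or products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a number field $k$, and consider a surjective endomorphism
$f\colon X\longrightarrow X$ on a smooth projective variety over $\kb$.
Choose an ample divisor $H$ with a logarithmic Weil height $h_H$, and write
$h_H^+=\max\{h_H,1\}$. The \emph{dynamical degree} of $f$ and the
\emph{arithmetic degree} of a point $P\in X(\kb)$ are the growth rates
\[
\delta_f=\lim_{n\to\infty}\bigl((f^n)^*H\cdot H^{\dim X-1}\bigr)^{1/n},
\qquad
\alpha_f(P)=\lim_{n\to\infty}h_H^+(f^n(P))^{1/n}.
\]
Neither depends on $H$. For endomorphisms, the conjecture of Kawaguchi and
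Silverman relating them reads as follows.

\begin{conj}[{\cite[Conjecture 6]{KSrat}}]\label{KS}
The limit $\alpha_f(P)$ exists for all $P\in X(\kb)$, and it equals $\delta_f$
whenever the orbit $\OO_f(P)=\{f^n(P)\mid n\geq0\}$ is Zariski dense.
\end{conj}

The first half is known in every dimension (Theorem \ref{thm:limit}).
Our purpose is to give a simpler proof of the following result.

\begin{thm}[Matsuzawa--Sano--Shibata {\cite[Theorem 1.3]{MSS}}]\label{thm:main}
Conjecture \ref{KS} is true for every surjective endomorphism on a smooth
projective surface over $\kb$.
\end{thm}

\begin{rmk}
We know of two earlier proofs; see \cite{Msurvey} for a survey.
\begin{itemize}
\item[(1)] The proof in \cite{MSS} goes through the Enriques--Kodaira
classification. It relies on structure theorems of Nakayama, Fujimoto and
Amerik, and on Sano's result for products.
\item[(2)] Meng and Zhang \cite[Theorem 1.3]{MZ} use an equivariant minimal
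model program, together with Nakayama's structure theorem for the case of a
pseudo-effective canonical class. They also cover singular surfaces, which we
do not consider.
\end{itemize}
Both proofs quote the conjecture for surface automorphisms \cite{Kaw,KSeg} and
for abelian varieties \cite{KSab,Sil}.
\end{rmk}

The present proof takes only the existence of the limit from arithmetic
dynamics, as the two above also do. Let $D\not\equiv0$ be a nef class with
$f^*D\equiv\delta_fD$. Short height estimates give the conjecture if
$\deg f=\delta_f^2$, if $\deg f<\delta_f$, if the Albanese image is a surface,
or if some pencil of curves is orthogonal to $D$. We then show, mainly by
Riemann--Roch, that a map with a dense orbit falls under one of these four cases.

\begin{rmk}
Several steps have antecedents.
\begin{itemize}
\item[(1)] Adding two nef eigenclasses to obtain a big class is Kawaguchi's
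method \cite{Kaw}. The cases $\deg f=\delta_f^2$ and $\deg f<\delta_f$ also
follow from a theorem of Song, Xie and Yang \cite{SXY}, whose proof uses
canonical heights for Jordan blocks and the case of abelian varieties.
We use one-sided height inequalities instead, in the spirit of \cite{MW,Xie}.
The first series in Lemma \ref{lem:bounds} is familiar from the theory of
int-amplified endomorphisms \cite{Meng}.
\item[(2)] Proposition \ref{prop:alb} is in substance the theorem of
\cite{KSab,Sil}, which we reprove. Minimal polynomials are used for the same
purpose in \cite{Sil,MS}.
\item[(3)] Nakayama \cite{Nak21} has determined the structure of $X$ when
$1<\deg f\neq\delta_f^2$, so in Sections \ref{sec:regular} and
\ref{sec:irregular} we claim only a shorter route. Totally invariant curves
are a basic tool in his work \cite{Nak02,Nak21}.
In Section \ref{sec:irregular}, Step 3 proves a known fact on vector bundles
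(cf.\ \cite{Ati}), the counting of functions on thickened curves recalls
Mumford's treatment of curves of canonical type \cite{Mum}, and the torsion
argument in Step 5 is borrowed from \cite[Section 6]{MSS}.
\end{itemize}
\end{rmk}

\subsection*{Notation}
\begin{itemize}
\item Varieties, morphisms and points are defined over $\kb$. Topological
invariants refer to a fixed embedding $\kb\subset\CC$.
\item The symbols $\sim$ and $\equiv$ stand for linear and numerical
equivalence. A \emph{divisor} has integer coefficients. A \emph{class} is an
element of $\NS(X)_\R$, and we represent it by an $\R$-divisor when taking
heights.
\item We put $\rho(X)=\dim\NS(X)_\R$, $q(X)=h^1(X,\OO_X)$ and
$h^i(L)=\dim H^i(X,\OO_X(L))$.
\item We write $u\ll v$ if $u\leq\gamma v$ for some constant $\gamma>0$.
\end{itemize}

\subsection*{Outline of this paper}
Sections \ref{sec:degrees} and \ref{sec:alb} contain height estimates valid in
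any dimension. In Section \ref{sec:surfaces} we turn to surfaces and reduce
Theorem \ref{thm:main} to two cases. These are shown not to occur in
Sections \ref{sec:regular} and \ref{sec:irregular}.

\section{Dynamical degrees and heights}\label{sec:degrees}

Let $f$ be a surjective endomorphism on a smooth projective variety $X$.
Since $f_*f^*=\deg f$, the operator $f^*$ is invertible on $\NS(X)_\R$.
Thus ample classes are pull-backs, and $f$ is finite. Both $f^*$ and its
inverse preserve the nef cone. The largest modulus of an eigenvalue of $f^*$
is $\delta_f\geq1$. We denote the smallest one by $\mu_f$.

\begin{thm}[Kawaguchi--Silverman {\cite[Theorem 3]{KSab}}]\label{thm:limit}
For $f$ as above, the limit $\alpha_f(P)$ exists for every $P\in X(\kb)$.
\end{thm}

We use the Weil height machine \cite[Theorem B.3.2]{HS}, extended linearly to
$\R$-divisors. Recall that $h_L\ll h_H^+$ for every $\R$-divisor $L$, that
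ample heights are bounded below, and that ampleness and bigness are open
conditions on the numerical class.

\begin{lem}\label{lem:height}
Suppose that $\OO_f(P)$ is Zariski dense, and let $L$ be an $\R$-divisor.
\begin{enumerate}
\item[\rm(1)] If $L$ is big, then $h_L$ is not bounded above on $\OO_f(P)$.
\item[\rm(2)] If $f^*L-cL$ is ample for some $c>\alpha_f(P)$, then $h_L$ is
bounded above on $\OO_f(P)$.
\item[\rm(3)] If $cL-f^*L$ is ample for some $0<c<1$, then $h_L$ is bounded
above on $\OO_f(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $L=A+E$ with $A$ ample and $E$ effective. The orbit is defined over
one number field and has infinitely many points outside the support of $E$.
At these points $h_L\geq h_A-O(1)$, so Northcott's theorem applies.

(2) We have $h_L\circ f\geq ch_L-\gamma$ for a constant $\gamma$, and $c>1$.
The numbers $u_n=h_L(f^n(P))-\gamma/(c-1)$ therefore satisfy
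$u_{n+1}\geq cu_n$. If one of them were positive, we would get
$\alpha_f(P)\geq c$.

(3) Iterate the inequality $h_L\circ f\leq ch_L+\gamma$.
\end{proof}

\begin{lem}\label{lem:bounds}
If $\OO_f(P)$ is Zariski dense, then $\mu_f\leq\alpha_f(P)\leq\delta_f$.
In particular, Conjecture \ref{KS} is true when $\mu_f=\delta_f$, for instance
on curves.
\end{lem}

\begin{proof}
Suppose that $\alpha_f(P)<c<\mu_f$. The series $\sum_{n\geq0}c^n(f^*)^{-n}H$
converges in $\NS(X)_\R$ to an ample class $L$ with $f^*L-cL\equiv f^*H$.
This contradicts Lemma \ref{lem:height} (1) and (2).

For $c>\delta_f$, the series $\sum_{n\geq0}c^{-n}(f^*)^nH$ converges to an
ample class $L$ with $cL-f^*L\equiv cH$. Then $h_L\circ f\leq ch_L+O(1)$, and
so $\alpha_f(P)\leq c$.
\end{proof}

\section{A reduction by the Albanese morphism}\label{sec:alb}

Let $a\colon X\longrightarrow A$ be the Albanese morphism. The abelian variety
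$A$ has dimension $q(X)$ and is generated by the differences $a(x)-a(x')$.
By universality, there are a group endomorphism $\varphi$ of $A$ and a point
$a_0\in A$ with
\begin{equation}\label{eq:alb}
a\circ f=\varphi\circ a+a_0.
\end{equation}

\begin{prop}\label{prop:alb}
Conjecture \ref{KS} is true for $f$ if $\dim a(X)=\dim X$.
\end{prop}

\begin{proof}
Let $\OO_f(P)$ be dense. By Lemma \ref{lem:bounds} we need only show that
$\alpha_f(P)\geq\delta_f$, and we may assume $\delta_f>1$.
Let $\Theta$ be a symmetric ample divisor on $A$. As $a^*\Theta$ is big, we may
replace $\Theta$ by a multiple so that $h^0(a^*\Theta-H)>0$. Then
\[
(f^n)^*H\cdot H^{\dim X-1}\leq a^*(\varphi^n)^*\Theta\cdot H^{\dim X-1}.
\]
So $\varphi^*$ has spectral radius at least $\delta_f$ on
$H^2(A,\CC)=\bigwedge^2H^1(A,\CC)$. Hence it has an eigenvalue $\lambda$ on
$H^1(A,\CC)$ with $|\lambda|^2\geq\delta_f>1$.

Put $b(x)=a(f(x))-a(x)$ and $y=b(P)$. By \eqref{eq:alb} we have
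$b\circ f=\varphi\circ b$. Since $\varphi$ is integral over $\Z$, the points
$\varphi^n(y)$ span a subspace $V\subset A(\kb)\otimes\Q$ of finite dimension
$r$. Let $m(t)$ be the characteristic polynomial of $\varphi|_V$, multiplied
by a positive integer so that $m\in\Z[t]$ and $m(\varphi)y=0$ in $A(\kb)$.
The morphism $m(\varphi)\circ b$ vanishes on $\OO_f(P)$, hence on $X$. Since
\[
b(x)-b(x')=(\varphi-1)(a(x)-a(x')),
\]
we obtain $m(\varphi)(\varphi-1)=0$ on $A$. Thus $m(\lambda)=0$, that is,
$\lambda$ is an eigenvalue of $\varphi|_V$.

The N\'eron--Tate height $\hat h_\Theta=h_\Theta+O(1)$ extends to a positive
definite quadratic form $\|\cdot\|^2$ on $A(\kb)\otimes\R$
\cite[Proposition B.5.3]{HS}. The operator norm of $\varphi^n$ on $V\otimes\R$
is at least $|\lambda|^n$, and $y,\varphi(y),\dots,\varphi^{r-1}(y)$ is a basis
of this space. Therefore
\[
|\lambda|^{2n}\ll\max_{0\leq i<r}\|\varphi^{n+i}(y)\|^2
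\ll\max_{0\leq i\leq r}\|a(f^{n+i}(P))\|^2
\ll\max_{0\leq i\leq r}h_H^+(f^{n+i}(P)).
\]
Taking $n$-th roots gives $\alpha_f(P)\geq|\lambda|^2\geq\delta_f$.
\end{proof}

\section{Endomorphisms on surfaces and their eigenclasses}\label{sec:surfaces}

From now on $X$ is a smooth projective surface, $f$ is a surjective
endomorphism on $X$, and $P$ is a point with Zariski dense orbit.
Write $d=\deg f$, $\delta=\delta_f$, $\mu=\mu_f$ and $K=K_X$.
By Theorem \ref{thm:limit} and Lemma \ref{lem:bounds}, it remains to prove
$\alpha_f(P)\geq\delta$, and we may assume that $\mu<\delta$.

The operator $f_*=d(f^*)^{-1}$ is adjoint to $f^*$ for the intersection form,
so the two have the same spectral radius. This says that $d=\delta\mu$.
A linear map preserving a closed convex cone, which has non-empty interior and
contains no line, has an eigenvector in the cone for its spectral radius
\cite{Bir}. Applying this to $f^*$, $f_*$ and the nef cone, we find non-zero
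nef classes $D$ and $D'$ with
\[
f^*D\equiv\delta D,\qquad f_*D\equiv\mu D,\qquad f^*D'\equiv\mu D'.
\]
Since $f^*$ multiplies the intersection form by $d\neq\delta^2$, this form
vanishes on $\ker(f^*-\delta)$. In particular $D^2=0$, and the Hodge index
theorem gives, for any class $M$,
\begin{equation}\label{eq:hodge}
M\cdot D=0\ \Longrightarrow\ M^2\leq0,
\text{ with equality only if }M\in\R D.
\end{equation}
It follows that $\ker(f^*-\delta)=\R D$ and that $D\cdot D'>0$.
So the nef class $D+D'$ is big.

The next proposition covers the remaining automorphisms.

\begin{prop}\label{prop:small}
If $\mu<1$, then $\alpha_f(P)=\delta$.
\end{prop}

\begin{proof}
Otherwise, choose $c$ and $c'$, not eigenvalues of $f^*$, such that
$\alpha_f(P)<c<\delta$ and $\mu<c'<1$. For $\varepsilon>0$ take $\R$-divisors
\[
L\equiv D+\varepsilon(f^*-c)^{-1}H,\qquad
L'\equiv D'+\varepsilon(c'-f^*)^{-1}H.
\]
The classes
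\[
f^*L-cL\equiv(\delta-c)D+\varepsilon H,\qquad
c'L'-f^*L'\equiv(c'-\mu)D'+\varepsilon H
\]
are ample. By Lemma \ref{lem:height} (2) and (3), $h_{L+L'}$ is bounded above
on the orbit. But $L+L'$ is big for small $\varepsilon$, contrary to
Lemma \ref{lem:height} (1).
\end{proof}

Call an irreducible curve $B\subset X$ \emph{null} if $B\cdot D=0$.
As $D$ is nef, all components of an effective divisor orthogonal to $D$ are
null. Since $f_*B\cdot D=\delta(B\cdot D)$, a curve $B$ is null if and only if
$f(B)$ is null.

\begin{prop}\label{prop:pencil}
If some divisor $L$ satisfies $L\cdot D\leq0$ and $h^0(L)\geq2$, then
$\alpha_f(P)=\delta$.
\end{prop}

\begin{proof}
The moving part $M$ of $|L|$ is nef and non-zero, and
$0\leq M\cdot D\leq L\cdot D\leq0$. By \eqref{eq:hodge}, its class is a positive
multiple of $D$. In particular $M^2=0$, so $|M|$ has no base point. Its Stein
factorization $\pi\colon X\longrightarrow C$ is a fibration over a smooth curve
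which contracts exactly the null curves. Hence $f$ sends fibers into fibers,
and $\pi\circ f=g\circ\pi$ for an endomorphism $g$ on $C$. The class of a fiber
is a multiple of $D$, so $\deg g=\delta$. The $g$-orbit of $\pi(P)$ is dense.
By functoriality of heights and Lemma \ref{lem:bounds},
$\alpha_f(P)\geq\alpha_g(\pi(P))=\delta$.
\end{proof}

In the rest of the paper we may therefore assume that $\delta>\mu\geq1$, so
that $d>1$, and that
\begin{equation}\label{star}
h^0(L)\leq1\quad\text{for every divisor $L$ with }L\cdot D\leq0.\tag{$*$}
\end{equation}
These assumptions, and the existence of a dense orbit, are inherited by the
iterates of $f$, with the same $D$.
Let $R\sim K-f^*K$ be the ramification divisor of $f$.

\begin{lem}\label{lem:KD}
We have $K\cdot D\geq0$, and every component of $R$ is null.
\end{lem}

\begin{proof}
Suppose that $\kappa=-K\cdot D$ is positive. Fix a norm on $\NS(X)_\R$ and
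$\varepsilon>0$ such that $|v\cdot D|\leq\kappa/4$ whenever
$\|v\|<2\varepsilon$. We claim that for every $T>0$ there is a divisor $L$ with
\[
L\equiv tD+v,\qquad t\geq T,\qquad\|v\|<2\varepsilon,\qquad L\cdot D\leq0.
\]
Dirichlet's simultaneous approximation theorem, applied to $TD$, gives a
divisor $L_1\equiv t_1D+v_1$ with $t_1\geq T$ and $\|v_1\|<\varepsilon$.
If $L_1\cdot D\leq0$, take $L=L_1$. If not, the same theorem gives a divisor
$L_2\equiv t_2D+v_2$ with $t_2\geq t_1+T$, and with $\|v_2\|<\varepsilon$ so
small that $L_2\cdot D=v_2\cdot D<L_1\cdot D$. Then take $L=L_2-L_1$.

For large $T$ we have $(K-L)\cdot H<0$, so $h^2(L)=h^0(K-L)=0$.
By Riemann--Roch,
\[
h^0(L)\geq\chi(\OO_X)+t\Bigl(v\cdot D+\frac\kappa2\Bigr)+\frac{v^2-K\cdot v}2
\geq\frac{\kappa T}4-O(1).
\]
This contradicts \eqref{star}. Hence $K\cdot D\geq0$, and
\[
0\leq R\cdot D=K\cdot D-K\cdot f_*D=(1-\mu)(K\cdot D)\leq0.\qedhere
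\]
\end{proof}

\begin{lem}\label{lem:iterate}
Suppose that there are only finitely many null curves. After replacing $f$ by
an iterate, the divisor $f^*B$ is a multiple of $B$ for every null curve $B$.
\end{lem}

\begin{proof}
The preimage of a null curve is a non-empty union of null curves. So
$B\mapsto f(B)$ is a surjection of a finite set onto itself, hence a
permutation. Take an iterate for which this permutation is trivial.
\end{proof}

In view of Proposition \ref{prop:alb}, two cases are left:
\begin{itemize}
\item the Albanese image of $X$ is a point, that is, $q(X)=0$;
\item the Albanese image of $X$ is a curve.
\end{itemize}

\section{Surfaces with $q(X)=0$}\label{sec:regular}

\begin{prop}\label{prop:regular}
If $\delta>\mu\geq1$ and \eqref{star} holds, then $q(X)\neq0$.
\end{prop}

\begin{proof}
Assume $q(X)=0$. Then $\chi(\OO_X)\geq1$, and numerically trivial divisors are
torsion in $\Pic(X)$. A linear relation among the classes of null curves would
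thus produce two distinct, linearly equivalent effective divisors orthogonal
to $D$, which \eqref{star} forbids. So there are at most $\rho(X)$ null curves
$B_i$. Let $B$ be their sum, possibly zero.

By Lemma \ref{lem:iterate} we may assume $f^*B_i=m_iB_i$.
Lemma \ref{lem:KD} then gives $R=\sum(m_i-1)B_i=f^*B-B$, so that
\begin{equation}\label{eq:log}
f^*(K+B)\sim K+B.
\end{equation}
We claim that $m_i>1$ and $(K+B)\cdot B_i\geq0$ for all $i$.
If $B_i^2\neq0$, then $m_i^2=d>1$, and \eqref{eq:log} gives
$d(K+B)\cdot B_i=m_i(K+B)\cdot B_i$, whence $(K+B)\cdot B_i=0$.
If $B_i^2=0$, the class of $B_i$ is a positive multiple of $D$ by
\eqref{eq:hodge}. Then $m_i=\delta$, and $(K+B)\cdot B_i=K\cdot B_i\geq0$ by
Lemma \ref{lem:KD}.

Next, $B$ has at most one connected component. Indeed, suppose $B=B'+B''$ with
$B'$ and $B''$ effective, non-zero and disjoint. Then $h^2(K+B')=h^0(-B')=0$,
and Riemann--Roch gives
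\[
h^0(K+B')\geq\chi(\OO_X)+\tfrac12(K+B)\cdot B'\geq1.
\]
By \eqref{eq:log}, the divisor $K+B-(f^n)^*B''\sim(f^n)^*(K+B')$ is then
linearly equivalent to an effective one for all $n$. This is absurd, since
$m_i>1$ forces its intersection with $H$ to tend to $-\infty$.

Let $e$ denote the topological Euler characteristic with compact supports.
Since $b_1(X)=b_3(X)=0$, we obtain
\[
e(B)\leq b_0(B)+b_2(B)\leq1+\rho(X)<2+b_2(X)=e(X).
\]
So $U=X\setminus B$ has $e(U)>0$. On the other hand, $f$ restricts to a finite
\'etale covering $U\longrightarrow U$ of degree $d>1$, so $e(U)=d\,e(U)$.
This is a contradiction.
\end{proof}

\section{Surfaces whose Albanese image is a curve}\label{sec:irregular}

\begin{prop}\label{prop:irregular}
If $\delta>\mu\geq1$ and \eqref{star} holds, then $\dim a(X)\neq1$.
\end{prop}

\begin{proof}
Assume that $a(X)$ is a curve. Let $\pi\colon X\longrightarrow C$ be the Stein
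factorization of $a$, and let $F$ be a fiber. By \eqref{eq:alb} we have
$\pi\circ f=g\circ\pi$ for a surjective endomorphism $g$ on $C$. It has
infinite order, because $f$ has a dense orbit. Hence $C$ has genus at most one.
As $C$ maps non-trivially to $A$, its genus is one, and $g$ is \'etale.

Since $h^0(2F)=2$, condition \eqref{star} gives $F\cdot D>0$. From
$f^*F\equiv(\deg g)F$ and $f^*F\cdot D=F\cdot f_*D=\mu(F\cdot D)$ we get
$\deg g=\mu$. Thus $f_*F\equiv\delta F$ and
$0\leq R\cdot F=(1-\delta)(K\cdot F)$. So $K\cdot F\leq0$, and the smooth
fibers have genus at most one.

\smallskip
\emph{Step 1. The morphism $\pi$ is smooth.}
The surface $X\times_{C,g}C$ is smooth and connected, so the finite morphism
$(f,\pi)\colon X\longrightarrow X\times_{C,g}C$ is surjective. In other words,
$f$ maps $\pi^{-1}(p)$ onto $\pi^{-1}(g(p))$ for each $p\in C$. If $f(x)$ is a
critical point of $\pi$, then so is $x$, by the chain rule and because $g$ is
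\'etale. Hence the finite set $S$ of critical values of $\pi$ satisfies
$g^{-1}(S)\subset S$. If $S$ were non-empty, counting points would show that
$g$ is an automorphism permuting $S$. An iterate of $g$ would then be an
automorphism of a genus one curve with a fixed point, and would have finite
order. So $S$ is empty.

\smallskip
\emph{Step 2. We have $\chi(\OO_X)=0$ and $K\in\R D$.}
If the fibers are rational, $X$ is a $\mathbb P^1$-bundle over a genus one
curve, so $\chi(\OO_X)=K^2=0$ and $\rho(X)=2$ \cite[V.2]{Har}. The only
isotropic lines in $\NS(X)_\R$ are then $\R F$ and $\R D$, and $K\cdot F=-2$
gives $K\in\R D$. If the fibers have genus one, the canonical bundle formula
\cite[V.12]{BHPV} reads $K\equiv\chi(\OO_X)F$. Noether's formula gives
$12\chi(\OO_X)=K^2+e(C)e(F)=0$, and so $K\equiv0$.

\smallskip
\emph{Step 3. There is a null curve.}
The number $\delta=d/\deg g$ is rational, so the line $\R D=\ker(f^*-\delta)$
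is defined over $\Q$. Let $L$ be a divisor whose class is a positive multiple
of $D$. It has positive degree on the fibers, which have genus at most one.
Hence $R^1\pi_*\OO_X(L)=0$, and $\mathcal E=\pi_*\OO_X(L)$ is a vector bundle
of some rank $r>0$. By Riemann--Roch and Step 2,
\[
\deg\mathcal E=\chi(\mathcal E)=\chi(\OO_X(L))=0.
\]
Fix $p\in C$. The bundle $\mathcal E(p)$ has degree $r$, so it has $r$ linearly
independent sections. Their exterior product is a section of a line bundle of
positive degree, and so vanishes at some point $p'$. Some non-trivial linear
combination of the $r$ sections therefore vanishes at $p'$. This means that
$|L+\pi^*(p-p')|$ has a member, and its components are null.

\smallskip
\emph{Step 4. If $Z\neq0$ is an effective divisor with null components, then}
\begin{equation}\label{eq:two}
\dim H^0(Z,\OO_Z)\leq2.
\end{equation}
The fibers of $\pi$ are irreducible and not null. So a null curve $B$ dominates
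$C$ and has geometric genus at least one. By adjunction, Step 2 and
\eqref{eq:hodge}, we have $0\leq2p_a(B)-2=B^2\leq0$. Hence $B$ is a smooth
curve of genus one whose class lies in $\R D$. In particular, distinct null
curves are disjoint.

Now $K$ and $Z$ both lie in $\R D$, so $\chi(\OO_X(K+Z))=0$. Also
$h^2(K+Z)=h^0(-Z)=0$. Serre duality and \eqref{star} give
\[
h^1(-Z)=h^1(K+Z)=h^0(K+Z)\leq1.
\]
The exact sequence $H^0(\OO_X)\to H^0(\OO_Z)\to H^1(\OO_X(-Z))$ yields
\eqref{eq:two}.

\smallskip
\emph{Step 5. A multiple of a null curve violates \eqref{eq:two}.}
Since null curves are disjoint, \eqref{eq:two} allows at most two of them.
Let $B$ be one. By Lemma \ref{lem:iterate} we may assume that $f^*B=\delta B$
as divisors; in particular $\delta$ is an integer. The map $u=f|_B$ has degree
$\mu$, because $f_*B\equiv\mu B$. The line bundle $\mathcal N=\OO_X(B)|_B$ has
degree zero and satisfies $u^*\mathcal N\cong\mathcal N^{\otimes\delta}$.
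The endomorphisms $u^*$ and $[\delta]$ of the elliptic curve $\Pic^0(B)$ have
different degrees $\mu$ and $\delta^2$, so their difference has finite kernel.
Thus $\mathcal N^{\otimes j}$ is trivial for some $j\geq1$.

Let $I=\OO_X(-B)$, and let $s$ be a nowhere vanishing section of
$I^j/I^{j+1}\cong\mathcal N^{\otimes(-j)}$. It is a regular function on the
scheme $(j+1)B$. Passing to a further iterate, which changes neither $B$ nor
$j$, we may assume $\delta>j$. Put
\[
Z=(j\delta+j+1)B\leq(j+1)\delta B.
\]
The pull-back $f^*s$ is a function on $(j+1)\delta B$, and we restrict it to
$Z$. The tensor power $s^{\otimes(\delta+1)}$ is a section of
$I^{j\delta+j}/I^{j\delta+j+1}\subset\OO_Z$. The three functions
\[
1,\qquad f^*s,\qquad s^{\otimes(\delta+1)}
\]
on $Z$ vanish along $B$ to the exact orders $0$, $j\delta$ and $j\delta+j$.
They are therefore linearly independent, contradicting \eqref{eq:two}.
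\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit $\alpha_f(P)$ exists by Theorem \ref{thm:limit}. Let $\OO_f(P)$ be
Zariski dense and suppose that $\alpha_f(P)\neq\delta$. Lemma \ref{lem:bounds}
and Proposition \ref{prop:small} give $\delta>\mu\geq1$, and
Proposition \ref{prop:pencil} gives \eqref{star}. By Propositions
\ref{prop:regular} and \ref{prop:irregular}, the Albanese image of $X$ is a
surface. Proposition \ref{prop:alb} now gives $\alpha_f(P)=\delta$, a
contradiction.
\end{proof}

\end{document}
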